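\documentclass[prb,preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Small-Polaron Transport in Molecular Crystals without Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mobility minimum of $\alpha$-sexithiophene has been described by a
polaron theory in which Holstein's divergent integral is cut off by an
adjustable disorder parameter. We show that a perfect crystal needs no
such cutoff. For phonon lines of finite width and a small transfer
integral, we prove that the exact Kubo mobility is a hopping term plus
a band term, both fixed by the Hamiltonian. The error bound applies at
any coupling strength and holds through the crossover between the two
terms. At strong coupling we prove that the mobility has a minimum as
a function of temperature, and we find its position, depth and shape.
\end{abstract}
\maketitle

Organic field-effect transistors are limited by the mobility of their
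carriers, and the temperature dependence of that mobility is the main
evidence for how the carriers move. In $\alpha$-sexithiophene,
$\alpha$-6T, Torsi {\em et al}.\ found a minimum near 45~K.\cite{torsi}
Holstein had predicted such a minimum for small polarons, where band
motion gives way to hopping.\cite{holstein} Wu and Conwell\cite{wc}
objected that his integral for the hopping probability diverges. They
fitted the data instead with the formula of Kenkre, Andersen, Dunlap
and Duke (KADD),\cite{kadd} in which disorder supplies a convergence
factor $e^{-\alpha t}$. The low temperature mobility is then
proportional to $1/\alpha$, so that it is infinite in a perfect
crystal. The fit also requires $\alpha=2\times10^{-5}$~ps$^{-1}$, four
orders of magnitude below the value for naphthalene.

Later extensions of this approach retain a phenomenological
broadening.\cite{ortmann} The alternative is to subtract the divergent
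part, treat it as a band, and calculate its lifetime from scattering by
phonons. That idea is due to Holstein and to Lang and Firsov,\cite{lf}
and it was developed through second order master equations by Silbey
and co-workers\cite{silbey} and others.\cite{lee,regimes} These
treatments come with no bound on what is neglected. Dynamical
mean-field theory\cite{dmft} and quantum Monte Carlo
calculations\cite{qmc} support the existence of a minimum, and
real-time numerical results are available for chains.\cite{heom}
Mathematical proofs of diffusion on a lattice have been given for weak
coupling,\cite{dfp,dk} where no small polaron forms. For two sites, the
transfer rate has been derived rigorously at any fixed coupling and
sufficiently small tunneling.\cite{merkli}

We give a proof for the infinite lattice at arbitrary coupling. To our
knowledge it is the first error bound for the small-polaron mobility
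and the first proof of the minimum. Holding the coupling and
temperature fixed would not be enough for this purpose, because a
vanishing transfer integral then always leads to the band regime. To
reach the crossover, the band narrowing factor must become small
together with the transfer integral. The main step is therefore an
expansion whose radius of convergence depends only logarithmically on
the coupling.

We consider one carrier on a hypercubic lattice of any dimension
$d\ge1$. We set $\hbar=k_B=1$ and $\beta=1/T$, and measure lengths in
units of the lattice constant $a$. The Hamiltonian is that of
Ref.~\onlinecite{wc} with equal site energies and any number of phonon
branches:
\begin{equation}
H=V\sum_{x,\delta}|x+\delta\rangle\langle x|+H_{ph}
+{\cal N}^{-1/2}\sum_{x,q}\omega_qg_qe^{iq\cdot x}
(b_q+b^\dagger_{-q})\,|x\rangle\langle x| .
\end{equation}
Here $H_{ph}=\sum_q\omega_qb_q^\dagger b_q$, the sums on $q$ include
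the branches, $\delta$ runs over the $2d$ nearest neighbors, and the
number of sites ${\cal N}$ tends to infinity. The couplings $g_q$ are
real and even in $q$. Apart from a constant, the polaron
transformation\cite{lf} gives
\begin{equation}
H=H_{ph}+V\sum_{x,\delta}|x+\delta\rangle\langle x|\,e^{iF_{x\delta}},
\qquad F_{x\delta}=\Phi_{x+\delta}-\Phi_x ,
\end{equation}
where $\Phi_x=i{\cal N}^{-1/2}\sum_qg_qe^{iq\cdot x}(b_q-b_{-q}^\dagger)$.
The phonons enter only through the thermal correlation function
\begin{equation}
\phi(x,\tau)=\langle\Phi_x(\tau)\Phi_0\rangle
=\int_qe^{iq\cdot x}\int_0^\infty d\omega\,\rho(q,\omega)\,
\frac{\cosh[\omega(\beta/2-i\tau)]}{\sinh(\beta\omega/2)} .
\label{phi}
\end{equation}
The symbol $\int_q$ is the average over the Brillouin zone, and
$\rho(q,\omega)$ is $g_q^2\delta(\omega-\omega_q)$ summed over
branches. Complex times $\tau$ always lie in the strip
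$-\beta\le{\rm Im}\,\tau\le0$.

We take $\rho$ to have the point symmetry of the lattice, and we make
two assumptions that express a finite phonon linewidth.

(i) For some $\gamma>0$,
$|\phi(x,\tau)|\le A_xe^{-\gamma|{\rm Re}\,\tau|}$ with
$A=\sum_xA_x<\infty$. We may take $A\ge1$.

(ii) $\rho(q,\omega)\ge\rho_1(\omega)\ge0$ for all $q$, where $\rho_1$
is positive on a set of positive measure.

\noindent
An example is a dispersive branch with a Gaussian line shape $f_0$ of
any width,
$\rho=g_q^2[f_0(\omega-\omega_q)-f_0(\omega+\omega_q)]$, with $g_q^2$
and $\omega_q$ smooth and positive. The frequency integral in
Eq.~(\ref{phi}) is then that of
$\rho\,e^{-i\omega\tau}/(1-e^{-\beta\omega})$ over the whole real line.
Shifting its contour gives (i) for any $\gamma<2\pi T$, and smoothness
in $q$ makes $A_x$ summable. Sums of such branches are also allowed.

Let
$G_{x\delta,y\delta'}(\tau)=\langle F_{x\delta}(\tau)F_{y\delta'}\rangle$,
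which is symmetric in the two bonds, and write $G(\tau)$ when they
coincide. The band narrowing factor is $B=e^{-G(0)/2}$, and we put
$V_T=|V|B$. Holstein's integrand is $V_T^2e^{G(t)}$. It tends to
$V_T^2$ at long times, so the linewidth does not remove the divergence.

The mobility is given by the Kubo formula
\begin{equation}
\mu=\frac{ea^2}{T}D,\qquad D={\rm Re}\int_0^\infty J(t)\,dt,\qquad
J(t)=\langle v(t)v\rangle ,
\end{equation}
with velocity
$v=-iV\sum_{x,\delta}\delta_1|x+\delta\rangle\langle x|e^{iF_{x\delta}}$
along the first axis. This average is taken in the equilibrium state of
the full $H$. We shall compare $D$ with quantities built from the rates
\begin{align}
w&=V_T^2\int_{-\infty}^\infty dt\,[e^{G(t)}-1],\label{w}\\
P(k,k')&=V_T^2\sum_{x,\delta,\delta'}
e^{i(k'-k)\cdot x+ik'\cdot(\delta-\delta')}
\int_{-\infty}^\infty dt\,[e^{G_{x\delta,0\delta'}(t)}-1].\label{P}
\end{align}
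Both converge by (i). The first is Holstein's integral with the
constant subtracted. The second is the golden rule rate for scattering
from $k$ to $k'$, at zero energy transfer, by
$H'=V\sum_{x,\delta}|x+\delta\rangle\langle x|(e^{iF_{x\delta}}-B)$.
It is nonnegative, and shifting the time contour by $-i\beta$ shows
that it is symmetric. Define the collision operator $M$, the band
velocity $u$ and the band term $D_b$ by
\begin{equation}
(Mf)(k)=\int_{k'}P(k,k')[f(k)-f(k')],\qquad u(k)=-2VB\sin k_1,\qquad
D_b=\langle u,M^{-1}u\rangle .
\end{equation}
The operator $M$ is restricted to odd square integrable functions of
$k$, and we call the bottom of its spectrum $\lambda$.

This number is positive. By (ii), $\Phi$ is a sum of two independent
Gaussian fields, one of which, $\Phi^{(1)}$, has spectrum $\rho_1$ and
is uncorrelated between sites. In the Wick expansion of
$e^{iF_{x\delta}}$, the term $B\Phi^{(1)}_x\Phi^{(1)}_{x+\delta}$ is
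uncorrelated with every other monomial. Its golden rule rate is
therefore a lower bound:
\[
P(k,k')\ge2V_T^2I\sum_{j=1}^d[1+\cos(k_j+k_j')],\qquad
I=\int_{-\infty}^\infty
\langle\Phi^{(1)}_0(t)\Phi^{(1)}_0\rangle^2dt>0 .
\]
Inserting this in
$\langle f,Mf\rangle=\frac12\int_k\int_{k'}P\,|f(k)-f(k')|^2$ gives
$\lambda\ge2dV_T^2I$ for odd $f$. Also $w>0$, since $2dw$ is the mean
of $P$.

The small parameter of the theory is
\begin{equation}
\eta=\frac{\zeta|V|^3L^2}{\min(w,\lambda)},\qquad
L=\beta+\frac{\ln(16A)}{\gamma},\qquad
\zeta=\max\Big\{1,\;B\sup_{\tau,\ \delta'\ne-\delta}
e^{|G_{\delta\delta',0\delta}(\tau)|}\Big\}.
\label{eta}
\end{equation}
The time $L$ is the memory time of the lattice. The factor $\zeta$
compares the narrowing of two consecutive hops with that of one, and it
equals 1 for phonons local to each molecule. At fixed coupling and
temperature, $\eta$ is proportional to $|V|$.

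{\em Theorem 1. There are positive constants $\eta_0$ and $C$,
depending only on $d$, such that for $\eta\le\eta_0$ the function
$J(t)$ is absolutely integrable and}
\begin{equation}
|D-(w+D_b)|\le C\eta\,(w+D_b).
\label{main}
\end{equation}

To prove this we expand in $V$ the three exponentials in
\[
J(t)=\frac{{\rm Tr}_{ph}\langle0|e^{iHt}\,v\,e^{-iHt}\,v\,e^{-\beta H}|0\rangle}
{Z\;{\rm Tr}_{ph}\,e^{-\beta H_{ph}}},
\]
where $Z$ is the normalization. Throughout the proof, $C$ denotes
constants that depend only on $d$. Each term describes two paths that
start at the origin and end at a common site. The ket path hops at
imaginary times, then at time 0 through the first $v$, then at real
times in $(0,t)$, and last at time $t$ through the second $v$. The bra
path hops at real times in $(0,t)$. We call each hop a vertex. It
carries a factor of modulus at most $|V|$ and a unitary phonon operator.
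For $n$ vertices the phonon average is $e^U$, with
\begin{equation}
U=n\ln B-\sum_{l<l'}G_{ll'},\qquad
|G_{ll'}|\le4Ae^{-\gamma|t_l-t_{l'}|}.
\end{equation}
Here $G_{ll'}$ is the correlation of the two bond fields in the order
in which the operators stand, and $t_l$ is the real part of the time of
vertex $l$.

We have $|e^U|\le1$. For real times this holds because a product of
unitaries is being averaged. With imaginary times it follows from
H\"older's inequality for traces, since the intervals between them add
up to $\beta$. The series therefore converges for every $t$, uniformly
in ${\cal N}$, and defines $J(t)$ for the infinite crystal. It also
gives $Z=1+O(\beta|V|)$ when $\beta|V|$ is small.

Now order the vertices by real time. The imaginary-time vertices and
the first $v$ all sit at time 0, with no gaps between them. Let
$\ell_j$ be the lengths of the gaps between successive real times.
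Following the method of decoupling parameters,\cite{gjs} attach a
number $\sigma_j\in[0,1]$ to each gap. Define $U(\sigma)$ by
multiplying each $G_{ll'}$ by the $\sigma_j$ of all the gaps that lie
between $l$ and $l'$. Let $E_j^0$ and $E_j^1$ set $\sigma_j$ equal to 0
and 1. The first operation factorizes the average at gap $j$. The
irreducible weight of a list of vertices is
\[
{\cal I}=\prod_j(E_j^1-E_j^0)\,e^{U(\sigma)} .
\]
Writing $E_j^1=(E_j^1-E_j^0)+E_j^0$ at every gap expresses $e^U$ as a
sum, over all ways of cutting the list into consecutive blocks, of
products of irreducible weights. The following bound contains the
coupling only through $L$.

{\em Lemma. For $n$ vertices,}
\begin{equation}
|{\cal I}|\le(2e^3)^n\prod_j\min\{1,e^{-\gamma(\ell_j-L)}\}.
\label{lemma}
\end{equation}

When every $\sigma_j$ is 0 or 1, $e^{U(\sigma)}$ is a product of
averages of the kind just bounded, so ${\rm Re}\,U\le0$. Since $U$ is
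affine in each $\sigma_j$ separately, ${\rm Re}\,U\le0$ on the whole
cube. Call a gap long if $\ell_j>L$. At the other gaps we simply write
out the differences, which gives at most $2^n$ terms. Number the long
gaps $1,\dots,m$. They divide the vertices into clusters $0,\dots,m$ of
sizes $n_i$, with gap $j$ between clusters $j-1$ and $j$. Then
\begin{equation}
\prod_{j=1}^m(E_j^1-E_j^0)\,e^U
=\int_{[0,1]^m}d\sigma\;e^U\sum_\pi\prod_{Y\in\pi}\partial_YU ,
\label{part}
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,m\}$ and
$\partial_Y=\prod_{j\in Y}\partial/\partial\sigma_j$. Only pairs of
vertices that span all the gaps in $Y$ contribute to $\partial_YU$.
Using $4A\ge1$ and $4Ae^{-\gamma L}\le\frac14$, we find
\[
|\partial_YU|\le y_Y\prod_{j\in Y}e^{-\gamma(\ell_j-L)},\qquad
y_Y=\sum_{i<\min Y}\ \sum_{i'\ge\max Y}n_in_{i'}\,4^{-(i'-i)} .
\]
For every partition, the exponentials multiply to the product in
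Eq.~(\ref{lemma}). There are $2^{i'-j}$ sets $Y$ with $\min Y=j$ and
$\max Y\le i'$. Hence
\[
\sum_{\min Y=j}y_Y\le X_jX_j',\qquad
X_j=\sum_{i<j}n_i4^{-(j-i)},\qquad X_j'=\sum_{i'\ge j}n_{i'}2^{-(i'-j)} .
\]
A partition is specified by choosing for each $j$ either nothing or the
set whose least element is $j$. Therefore
\[
\sum_\pi\prod_{Y\in\pi}y_Y\le\prod_j(1+X_jX_j')
\le\exp\sum_j(X_j+X_j')\le e^{n/3+2n}.
\]
Together with $|e^U|\le1$ in Eq.~(\ref{part}), this proves the lemma.

By translation invariance, the weight of a block depends on the earlier
history only through the separation $r$ of the ket and the bra. We sum
each kind of block over its steps and times, with a factor $e^{-zt}$
for its duration $t$. Blocks that contain both velocity vertices give a
number $R(z)$. Those with only the first give a function $\psi_i(z)$ of
the final $r$, and those with only the second give a function
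$\psi_f(z)$ of the initial $r$. Those with neither give an operator
$K(z)$ on functions of $r$. The factor $1/Z$ is included in $R$ and
$\psi_i$. Each interval between blocks contributes $1/z$. For large
${\rm Re}\,z$ the Laplace transform of $J$ is thus exactly
\begin{equation}
\hat J(z)=R(z)+\psi_f(z)\cdot[z-K(z)]^{-1}\psi_i(z).
\label{renewal}
\end{equation}
This is a memory kernel representation of the type used at weak
coupling in Ref.~\onlinecite{dfp}. Inversion of the lattice preserves
the phonon averages and changes the sign of $v$. It follows that $K$
commutes with $r\to-r$ and that $\psi_i$ and $\psi_f$ are odd. We work
from now on in the space of odd, square summable functions of $r$,
which we identify with their Fourier transforms.

Since $\gamma L>2$, each gap factor in Eq.~(\ref{lemma}), multiplied by
$|e^{-z\ell_j}|$, has an integral of at most $3L$ for
${\rm Re}\,z\ge-1/(2L)$. Each imaginary time contributes at most
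$\beta\le L$. There are at most $C^n$ choices of steps and vertex
types, and each choice shifts $r$ by a fixed vector. The $n$-vertex
parts of $R$, $\psi_i$, $\psi_f$ and $K$ therefore satisfy
\begin{equation}
|R^{(n)}|,\ \|\psi_i^{(n)}\|,\ \|\psi_f^{(n)}\|,\ \|K^{(n)}\|
\le(C|V|)^nL^{n-1}
\label{orders}
\end{equation}
in that half plane. All four series converge and are analytic there
when $|V|L$ is small.

We next identify the lowest orders. A single hop contributes
$-iVB$ to $K$ on the ket and $+iVB$ on the bra. After summing over
$\delta$ these cancel, so $K^{(1)}=0$. With two hops,
\[
K^{(2)}(0)f=-\int_0^\infty dt\,
\big\langle[H'(t),[H'(0),f]]\big\rangle_{ph},
\]
where $f$ is regarded as a carrier operator diagonal in $k$. The phonon
average of $H'(t)H'(0)$ is also diagonal in $k$. The four terms of the
double commutator thus combine into the loss and gain terms of $M$, and
$K^{(2)}(0)=-M$. In particular $\lambda\le\|M\|\le CV^2L$. This implies
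$|V|L\le C\eta$, so the series converge if $\eta_0$ is small.

The two velocity vertices alone must form a hop and its return, which
can be done in two ways. They give
$R^{(2)}(0)=2Z^{-1}V_T^2\int_0^\infty(e^{G(t)}-1)dt$. Because
$G(-t)=G(t)^*$,
\begin{equation}
{\rm Re}\,R(0)=w+O(|V|^3L^2)=w\,[1+O(\eta)] .
\label{R}
\end{equation}
The one-vertex parts are $\psi_i^{(1)}=u/Z$ and $\psi_f^{(1)}=u^*$. The
two-vertex parts are needed only for $r\ne0$, as they are odd. The two
hops then form a path that does not retrace itself, so their
correlation $G'$ is one of the functions in the definition of $\zeta$.
Their weight is $B^2(e^{-G'}-1)$ if a gap separates them and
$B^2e^{-G'}$ if one is at imaginary time. These are bounded in modulus
by $\zeta B\min(1,|G'|)$ and $\zeta B$. After the time integration we
obtain
\begin{equation}
\|\psi_i(0)-u\|+\|\psi_f(0)^*-u\|\le C(\zeta V^2BL+|V|^3L^2).
\label{psi}
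\end{equation}

It remains to continue Eq.~(\ref{renewal}) to $z=0$. Let
${\rm Re}\,z\ge-\lambda/2$, which lies within the half plane of
Eq.~(\ref{orders}). There $\|K(z)\|\le C_1V^2L$ for a constant $C_1$.
If $|z|\ge2C_1V^2L$, then $\|[z-K(z)]^{-1}\|\le2/|z|$. For smaller
$|z|$, Eq.~(\ref{orders}) and Cauchy's estimate for the derivative of
$K^{(2)}$ give
\begin{equation}
\|K(z)+M\|\le C|V|^3L^2+CV^2L^2|z|\le C\eta\lambda .
\label{K}
\end{equation}
Since $\|(z+M)^{-1}\|\le2/\lambda$, the inverse exists in this case
too. The last term of Eq.~(\ref{renewal}) is therefore analytic,
bounded and $O(1/|z|)$ for ${\rm Re}\,z>-\lambda/2$. By the
Paley--Wiener theorem it is the transform of $e^{-\lambda t/2}$ times a
square integrable function. The term $R$ is the transform of an
integrable function, by the lemma. Thus $J$ is absolutely integrable
and $D={\rm Re}\,\hat J(0)$.

By Eq.~(\ref{K}), $[-K(0)]^{-1}=M^{-1/2}[1+O(\eta)]M^{-1/2}$. Also
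$\|M^{-1/2}u\|^2=D_b$, and $D_b\ge2V_T^2/\|M\|\ge B^2/(CL)$. The two
errors in Eq.~(\ref{psi}), multiplied by
$\|M^{-1/2}\|=\lambda^{-1/2}$, obey
\[
\frac{\zeta V^2BL}{\sqrt\lambda}
\le C\sqrt{D_b}\,\frac{\zeta V^2L^{3/2}}{\sqrt\lambda}
\le C\eta\sqrt{D_b},\qquad
\frac{|V|^3L^2}{\sqrt\lambda}\le\eta\sqrt w ,
\]
where the first chain uses $\lambda\le CV^2L$. The last term of
Eq.~(\ref{renewal}) at $z=0$ is therefore $D_b+O(\eta)(w+D_b)$. Adding
Eq.~(\ref{R}) completes the proof of Theorem~1.

The infinite part of Holstein's integral has thus been replaced by the
finite quantity $D_b$. Since $u^2$ and $M$ are both proportional to
$V^2$, this quantity does not depend on $V$. At fixed coupling and
temperature the exact mobility consequently tends to the nonzero limit
$ea^2D_b/T$ as $V\to0$. The corresponding term of the KADD formula is
$2V_T^2/\alpha$ in place of $D_b$, and it vanishes in this limit.

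The band term has a closed form when each molecule has its own phonons,
so that $\phi(x,\tau)$ equals $\phi(\tau)$ at $x=0$ and is zero
otherwise. Then $B=e^{-\phi(0)}$ and
$G_{\delta\delta',0\delta}=-\phi$ for $\delta'\ne-\delta$. As
$|\phi(\tau)|\le\phi(0)$, we have $\zeta=1$. Define
\[
\Lambda_\pm=V_T^2\int_{-\infty}^\infty(e^{\pm\phi}-1)\,dt,\qquad
\kappa_\pm=V_T^2\int_{-\infty}^\infty(e^{\pm\phi}-1)^2dt,\qquad
\varepsilon_k=2\sum_j\cos k_j ,
\]
so that $w=\kappa_++2\Lambda_+$. The exponent in Eq.~(\ref{P}) is
$\pm2\phi$ for the same or the reversed bond, $\pm\phi$ for bonds that
share one site, and zero otherwise. Summing these cases gives
\[
P(k,k')=2\sum_j[\kappa_++\kappa_-\cos(k_j+k_j')]
+\Lambda_+(\varepsilon_k^2+\varepsilon_{k'}^2)
+2\Lambda_-\varepsilon_k\varepsilon_{k'} .
\]
On odd functions this yields
$Mf=\Gamma f+2\kappa_-\sum_j\sin k_j\,\langle\sin k_j,f\rangle$, with
$\Gamma(k)=2d\kappa_++\Lambda_+(\varepsilon_k^2+2d)$. The solution of
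$Mf=u$ is proportional to $\sin k_1/\Gamma(k)$, and
\begin{equation}
\mu=\frac{ea^2}{T}\left[w+\frac{4V_T^2\,Q}{1+2\kappa_-Q}\right][1+O(\eta)],
\qquad Q=\int_k\frac{\sin^2k_1}{\Gamma(k)} .
\label{closed}
\end{equation}
Each integral $\int\phi^n\,dt$ is nonnegative, being the value at zero
frequency of a convolution of nonnegative spectra. Hence
$\Lambda_+\ge0$ and $|\kappa_-|\le\kappa_+$. It follows that
$\lambda\ge(2d-1)\kappa_+$, so that $\eta\le|V|^3L^2/\kappa_+$.

We turn to the temperature dependence, again allowing dispersion. Put
$\rho=g^2\rho_0$, where $\rho_0$ is fixed and satisfies (ii), and
satisfies (i) uniformly on compact ranges of $T>0$. With
$\nu(\omega)=\int_q(1-\cos q_1)\rho_0(q,\omega)$, define
\[
s=\int_0^\infty\nu\coth\frac{\omega}{2T}\,d\omega,\qquad
h=\int_0^\infty\nu\tanh\frac{\omega}{4T}\,d\omega,\qquad
m_2=\int_0^\infty\frac{\nu\,\omega^2\,d\omega}{\sinh(\omega/2T)} .
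\]
Then $B=e^{-g^2s}$ and $\zeta=e^{g^2\xi}$, with $\xi(T)$ continuous and
independent of $g$. As $T$ rises, $h$ decreases and
$s-h=\int\nu\,{\rm csch}(\omega/2T)\,d\omega$ increases, both with
nonzero derivative. For each $\chi>0$ the equation
\begin{equation}
s(T_*)-2h(T_*)=\chi
\end{equation}
therefore has a unique solution $T_*$. We set $p_+=-2h'(T_*)$ and
$p_-=2[s'(T_*)-h'(T_*)]$. Both are positive.

{\em Theorem 2. Let $g\to\infty$ with $g^{-2}\ln|V|\to-\chi$. Let
${\cal T}$ be a compact interval of positive temperatures, with $T_*$
in its interior, on which $2h+\xi<\chi$. Then for some $c>0$, uniformly
on ${\cal T}$,}
\begin{equation}
D=\Big(w+\frac{V_T^2}{d\,w}\Big)\big[1+O(e^{-cg^2})\big],\qquad
w=\frac{V^2}{g}\sqrt{\frac{\pi}{m_2}}\;e^{-2g^2h}\,[1+o(1)] .
\label{strong}
\end{equation}
{\em For large $g$ the minimum of $\mu$ on ${\cal T}$ is attained in
the interior. Any minimizing temperature $T_L$ tends to $T_*$, and for
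bounded $\theta$}
\begin{align}
\mu(T_L)&=\frac{ea^2V_T(T_L)}{\sqrt d\;T_L}\,
\frac{p_++p_-}{\sqrt{p_+p_-}}\,[1+o(1)],\label{depth}\\
\frac{\mu(T_L+\theta/g^2)}{\mu(T_L)}&\to
\frac{p_-e^{p_+\theta}+p_+e^{-p_-\theta}}{p_++p_-} .\label{shape}
\end{align}

For the proof, move the time contours in Eqs.~(\ref{w}) and (\ref{P})
to ${\rm Im}\,\tau=-\beta/2$, as (i) permits. On this line
$G=2g^2\int\nu\cos(\omega t)\,{\rm csch}(\omega/2T)\,d\omega$. It
decays exponentially and has its only global maximum, $2g^2(s-h)$, at
$t=0$. Laplace's method gives the stated form of $w$.

On the same line, $G_{x\delta,0\delta'}/g^2$ is real and equals the
inner product of the functions
$e^{i\omega t+iq\cdot x}(e^{iq\cdot\delta}-1)$ and
$e^{iq\cdot\delta'}-1$. The weight is
$\rho_0(q,|\omega|)/[2\sinh(\beta|\omega|/2)]$, with $\omega$ running
over the real line. Both functions have squared norm $2(s-h)$. By (ii)
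they coincide only if $t=0$, $x=0$ and $\delta=\delta'$. For every term
of Eq.~(\ref{P}) with $(x,\delta)\ne(0,\delta')$, the Schwarz
inequality is therefore strict. Continuity and the decay in (i) make
it uniform in $x$, $t$ and $T$:
\[
G_{x\delta,0\delta'}\le2g^2(s-h)-c'g^2
\]
for some small $c'>0$. Since $|e^G-1|\le|G|\max(1,e^G)$ for real $G$,
these terms add up to $O(g^2V^2e^{-2g^2h-c'g^2})$, which is
exponentially small compared with $w$. The remaining $2d$ terms add up
to $2dw$. A constant kernel has no gain term on odd functions, so $M$
equals $2dw$ and $D_b$ equals $V_T^2/(dw)$, up to exponentially small
relative errors. Finally $L=O(\ln g)$, so that
$\eta=\exp\{g^2[\xi+2h-\chi+o(1)]\}$. Theorem~1 now gives
Eq.~(\ref{strong}).

The logarithms of the two terms in Eq.~(\ref{strong}), divided by
$g^2$, tend to $-2\chi-2h$ and $-2(s-h)$. The first increases with $T$,
the second decreases, and they cross at $T_*$. The two terms are
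therefore equal at some $T_c$ that tends to $T_*$. Write
$T=T_c+\theta/g^2$. Everywhere in ${\cal T}$, one of the terms is at
least $c''e^{c''|\theta|}$ times its value at $T_c$, for some $c''>0$.
The mobility is continuous in $T$ because the series converge
uniformly. It thus has a minimum, and every minimum lies at bounded
$\theta$. For bounded $\theta$, the ratios of the two terms to their
values at $T_c$ tend uniformly to $e^{p_+\theta}$ and $e^{-p_-\theta}$.
Their sum has a single minimum, at which the hopping and band terms are
in the ratio $p_-:p_+$. Their product is $V_T^2/d$.
Equations~(\ref{depth}) and (\ref{shape}) follow, and Theorem~2 is
proved.

The interval ${\cal T}$ exists whenever $s>4h+\xi$ at $T_*$. For local
phonons $\xi=0$, and in the limit of a narrow line at $\omega_0$ this
condition becomes $T_*>0.63\,\omega_0$. For any $\rho_0$ it holds when
$\chi$, and hence $T_*$, is large enough. Indeed, as $T\to\infty$,
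$\beta G_{\delta\delta',0\delta}/g^2$ converges uniformly on the strip
to the inner product used above, with weight $\rho_0/|\omega|$. The two
bonds are distinct even without regard to direction, so the Schwarz
inequality is strict in modulus. The inner product also tends to zero
for large $|t|$. This gives $\xi\le(1-c)s$ at high temperature for some
$c>0$, while $s\to\infty$ and $h\to0$.

Equation~(\ref{strong}) shows that Holstein's picture of the crossover
is asymptotically exact in this regime. The band relaxation rate, which
plays the part of $\alpha$, is $2dw$, the total rate of hopping off a
site. It depends exponentially on temperature and cannot be adjusted
independently of the hopping term. Where the two terms are equal it has
the value $2\sqrt d\,V_T$.

This suggests a reason for the small $\alpha$ found for $\alpha$-6T.
The fitted values of Ref.~\onlinecite{wc} are $|V|=14$~meV, $g^2=11.5$
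and $\omega_0=11.2$~meV. At 45~K they give
$V_T=|V|\exp[-g^2\coth(\omega_0/2T)]\approx3.7\times10^{-5}$~meV, or
$5.6\times10^{-5}$~ps$^{-1}$. For a layer, $d=2$, the relaxation rate
at the crossover would be $1.6\times10^{-4}$~ps$^{-1}$. This is within
a factor of ten of the fitted $\alpha$, which may thus reflect the
polaron bandwidth more than the order of the film. The comparison is
only indicative. The fitted $|V|$ exceeds $\omega_0$, so these
parameters are far outside the range of our theorems, and we have not
refitted the data.

We do not claim that the condition on $\eta$ is sharp. Some restriction
is to be expected, because Lang and Firsov found that scattering of
fourth order in $V$ takes over at low temperature.\cite{lf} Such terms
are contained in Eq.~(\ref{renewal}), but we have not evaluated them.
Undamped phonon branches, for which (i) fails, are also not covered.
Within these limits, a larger overlap between molecules raises only the
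hopping part of the mobility. At strong coupling the depth of the
minimum is set by the narrowed bandwidth through Eq.~(\ref{depth}),
which contains no adjustable lifetime.

\end{document}
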